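\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ERT}{\operatorname{ERT}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\COST}{\operatorname{COST}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LB}{\operatorname{LB}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Efficient Approximation Schemes for Data Broadcast\\
with Arbitrary Costs, Channels or Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In data broadcast, a server repeatedly transmits a set of messages on $W$
channels. It must balance the cost of the transmissions against the mean time
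that a client waits for the message it wants. Kenyon, Schabanel and Young gave
a polynomial-time approximation scheme for messages of unit length, provided
that $W$ and all costs are bounded by constants.

We remove both hypotheses. For any $W$ and any costs, we compute a
$(1+\epsilon)$-approximation deterministically in time
$2^{\poly(1/\epsilon)}N^{O(1)}$, where $N$ is the input size. On one channel we
obtain the same bound for messages of arbitrary lengths, where the best ratio
known to us was $3$. There is no fully polynomial scheme unless
$\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis, the dependence
on $\epsilon$ is optimal up to the polynomial in the exponent.
\end{abstract}

\section{Background and Result}

An instance consists of a number $W$ of channels and a set $M$ of $m$ messages.
Message $i$ has a probability $p_i>0$, a cost $c_i\ge0$ and an integer length
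$\ell_i\ge1$, with $\sum_ip_i=1$. All numbers are written in binary, and $N$ is
the input size. The classical problem is the case $\ell_i=1$. A transmission of
$i$ starts at an integer time $t$ and occupies $[t,t+\ell_i)$. A
\emph{schedule} is a set of transmissions of which at most $W$ are in progress
at any time; they can then be assigned to channels greedily. A client arrives
at a random real time, asks for $i$ with probability $p_i$, and waits for the
next start of $i$. The objective is the expected response time plus the
broadcast cost per unit of time.

Let $S$ have period $P$. A \emph{gap} of $i$ is the interval between two
consecutive starts of $i$, and the \emph{rate} $x_i$ is the number of starts of
$i$ per unit of time. Summing over the gap lengths $g$ in one period,
\[
\COST(S)=\ERT(S)+\BC(S)
=\sum_i p_i\,\frac1P\sum_{\text{gaps of }i}\frac{g^2}2+\sum_ic_ix_i .
\]
The coefficient of $p_i$ is the \emph{mean wait} for $i$. It is also the time
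average of the \emph{age} of $i$, the time since its last start. The mean wait
is at least $1/(2x_i)$ and at least $1/2$, and $\sum_i\ell_ix_i\le W$. For
$R\subseteq M$, we write $\COST(S,R)$ for the contribution of $R$ and $p(R)$
for its probability. A schedule that is not periodic is charged the upper limit
of the costs of its prefixes, as in \cite{KSY}. The infimum $\OPT\ge1/2$ is the
same over all schedules as over periodic ones (Lemma~\ref{lem:periodic}).

For unit lengths, Ammar and Wong \cite{AW85,AW87} introduced the standard
relaxation, and Bar-Noy, Bhatia, Naor and Schieber \cite{BBNS} obtained ratio
$9/8$. Kenyon, Schabanel and Young \cite{KSY} gave an approximation scheme for
bounded $W$ and bounded costs. It takes time $O(m^2)$ when all parameters are
fixed, but it searches exhaustively over a set of messages whose size bound is
already doubly exponential in $1/\epsilon$. For arbitrary lengths on one
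channel, Kenyon and Schabanel \cite{KS} proved strong NP-hardness and gave a
$3$-approximation. We know of no later improvement of these guarantees. For the
related pinwheel problem, Kleinberg and Mishra \cite{KM} recently proved
NP-hardness and gave a scheme with a tower-type dependence on $1/\epsilon$.
Kobayashi, Lin and Swernofsky \cite{KLS} then proved strong NP-hardness.

We prove three results.
\begin{itemize}
\item For \emph{any $W$ and any costs}, and lengths at most $\Lambda$, a
$(1+\epsilon)$-approximation can be constructed in time
$2^{\poly(\Lambda/\epsilon)}N^{O(1)}$ (Theorem~\ref{thm:main}). The case
$\Lambda=1$ is the problem of \cite{KSY} with no restriction.
\item For one channel, \emph{any lengths and any costs}, a
$(1+\epsilon)$-approximation can be constructed in time
$2^{\poly(1/\epsilon)}N^{O(1)}$ (Theorem~\ref{thm:lengths}).
\item Even for one channel, unit lengths and zero costs, there is no fully
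polynomial scheme unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
This is a short deduction from \cite{KLS}.
\end{itemize}
To \emph{construct} a schedule means to output a finite description from which
its transmissions can be listed in order, each within the stated time bound. We
do not settle the remaining generalization, with several channels and unbounded
lengths at once.

\section{Summary of Approach}

\noindent{\bf Lanes.}
Cut time into frames, and call a fixed position in the frame a \emph{lane}. We
round a linear relaxation so that every message recurs in one lane with a fixed
period. The number of lanes wasted does not depend on $m$. This solves the
problem unless $W$ and $\OPT$ are both small. Rounding periods to a few
families of the form $a2^e$ is a known device \cite{BL,BNP}.

\medskip\noindent{\bf Frequent and rare messages.}
When $W$ and $\OPT$ are small, we give each message a time scale that accounts
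for its cost, so that large costs need no special treatment. Messages with a
large scale are \emph{rare} and go into lanes. The others are \emph{frequent}
and are scheduled inside the frame. Separating scales, stretching a schedule
and reassembling it from blocks are ideas from \cite{KSY}; see also
\cite{IK,KM}. Two things keep the running time singly exponential. The frame is
only $\poly(1/\epsilon)$ times longer than the threshold between the two kinds
of messages, so the threshold can be taken to be $2^{\poly(1/\epsilon)}$. And
although there may be exponentially many frequent messages, a histogram of
their rounded ages takes only $\poly(1/\epsilon)$ bits, which permits dynamic
programming.

\medskip\noindent{\bf Arbitrary lengths.}
On one channel, a transmission of length $\ell$ blocks all clients and causes
$\ell^2/2$ units of waiting, an effect that is also central in \cite{KS}. For
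very long messages this is essentially the only interaction with the rest, so
they can be removed and later reinserted. Very short messages are merged into
bundles. The round-robin order of \cite{KSY}, with a random offset, shows that
merging loses almost nothing. The lengths that remain are within a factor
$\poly(1/\epsilon)$ of each other.

\medskip
Throughout, $1/\epsilon$ is a sufficiently large integer and the constants in
$O(\cdot)$ are absolute. We prove ratios $1+O(\epsilon)$, which suffices. We
write $S^*$ for a periodic schedule whose cost is arbitrarily close to $\OPT$,
and omit the excess. Auxiliary instances may have total probability less
than~$1$.

\section{Periodic lanes}

For a set $R$ of messages, a frame length $h$ and a capacity $w>0$, define
\[
\LB_h(R,w)=\inf\Bigl\{\sum_{i\in R}\sum_{g\ge1}y_{ig}
\Bigl(\frac{p_igh}2+\frac{c_i}{gh}\Bigr):\
y\ge0,\ \ \sum_gy_{ig}=1\ \ (i\in R),\ \
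\sum_{i,g}\frac{\ell_iy_{ig}}g\le w\Bigr\}.
\]
Here $g$ ranges over the integers. We call the last sum the \emph{load}.

\begin{lemma}[Lower bound]\label{lem:lb}
\textup{(a)} If a periodic schedule $S$ has $\sum_{i\in R}\ell_ix_i\le w/h$,
then $\LB_h(R,w)\le\COST(S,R)+(h-1)p(R)/2$.

\textup{(b)} For $0\le\eta\le1/2$,
$\LB_h(R,(1-\eta)w)\le(1+2\eta)\LB_h(R,w)$.
\end{lemma}

\begin{proof}
(a) Let $y_{ig}$ be the fraction of time covered by gaps of $i$ with length in
$((g-1)h,gh]$. A gap of length $u$ in this range contributes $u/P$ to $y_{ig}$.
It therefore contributes at most $\ell_ih/P$ to the load, and at most
$(p_iu(u+h-1)/2+c_i)/P$ to the objective. Now sum over the gaps.

(b) Move a fraction $2\eta$ of each $y_{ig}$ to $y_{i,2g}$.
\end{proof}

\begin{lemma}[Lanes]\label{lem:lanes}
Let the lengths be at most $\Lambda$, let $q\ge1$ be an integer, and let $T^*$
be the least power of two that is at least $\Lambda m+q\sum_{i\in M}c_i$. In
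time polynomial in $q$ and the size of the data, one can partition $R$ into
lanes and give each $i\in R$ a residue class $r_i \bmod T_i$ so that:
\begin{enumerate}
\item the messages of a lane have a common length, called the length of the
lane, and have disjoint residue classes;
\item the lengths of the lanes sum to at most $w+3q\Lambda^2$;
\item $\sum_{i\in R}\bigl(p_iT_ih/2+c_i/(T_ih)\bigr)\le(1+1/q)\LB_h(R,w)+1/q$;
\item every $T_i$ divides $T^*\operatorname{lcm}(1,\dots,2q)=2^{O(q)}T^*$.
\end{enumerate}
\end{lemma}

If every lane has a fixed position in a frame of length $h$, and $i$ uses its
lane in the frames numbered $r_i \bmod T_i$, then the sum in item 3 is the cost
of $R$.

\begin{proof}
Let $\mathcal T$ be the set of positive integers up to $T^*$ whose odd part is
less than $2q$. Every $g\le T^*$ has an element of $\mathcal T$ in
$[g,(1+1/q)g]$. Indeed, either $g<2q$, or $q\le g/2^e<2q$ for some $e$, and
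then $2^e\lceil g/2^e\rceil$ will do. In a feasible $y$, move the mass on
$g>T^*$ to $T^*$. This adds at most $1$ to the load and $1/q$ to the broadcast
cost. Then move the mass on each $g$ up to the next element of $\mathcal T$. We
see that the linear program restricted to $\mathcal T$, with capacity $w+1$,
has value at most the right-hand side of item 3.

Compute a basic optimal solution of this program. It has at most $|R|+1$
nonzero variables, so at most one message is split between two periods. Give
that message the cheaper of the two. This defines periods $T_i$ that satisfy
items 3 and 4, with $\sum_i\ell_i/T_i\le w+1+\Lambda$.

Group the messages by length and by the odd part $a$ of $T_i$. There are at
most $q\Lambda$ groups. Within a group, regard a lane as $a$ binary trees. The
roots are the classes modulo $a$, and the children of a class modulo $a2^e$ are
its two subclasses modulo $a2^{e+1}$. Take the messages in nondecreasing order
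of $T_i$, and give each the leftmost free node at its depth. As in the proof of
Kraft's inequality, a lane is opened only when the earlier ones are full. The
group thus uses $\lceil\sum1/T_i\rceil$ lanes, and the total length is at most
$w+1+\Lambda+q\Lambda^2\le w+3q\Lambda^2$.
\end{proof}

\begin{proposition}\label{pro:large}
Let the lengths be at most $\Lambda$. In time $\poly(N,1/\epsilon)$ one can
either construct a $(1+O(\epsilon))$-approximation or certify that
$W,\OPT\le6\Lambda^2/\epsilon^3$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lanes} to $M$ with $q=1/\epsilon$,
$h=\lceil6q^2\Lambda^2/W\rceil$ and
$w=Wh-3q\Lambda^2\ge(1-\epsilon/2)Wh$. Lay the lanes end to end in $[0,Wh)$. A
lane that begins at position $u$ starts at time $fh+u$ in frame number $f$.
Every time can be written as $fh+z$ with $z\in[0,Wh)$ in exactly $W$ ways, so
this is a schedule. By Lemma~\ref{lem:lb}, its cost $C$ satisfies
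\[
C\le(1+\epsilon)^2\bigl(\OPT+(h-1)/2\bigr)+\epsilon
\le(1+\epsilon)^2\OPT+(h-1)+\epsilon .
\]
If $h=1$ or $C\ge h/\epsilon$, then $C\le(1+O(\epsilon))\OPT$. Otherwise
$W<6q^2\Lambda^2$ and $\OPT\le C<qh\le6q^3\Lambda^2$.
\end{proof}

\section{Scheduling frequent and rare messages}

We now treat the instances left over by Proposition~\ref{pro:large}.

\begin{proposition}\label{pro:core}
Let $L\ge8$ be an integer. Suppose that $\sum_ip_i\le1$ and that $W$, $\OPT$
and all lengths are at most $L$. Algorithm~\ref{alg:core} constructs, in time
$2^{\poly(L)}N^{O(1)}$, a schedule of cost at most $\OPT+O(1/L)$ and period at
most $2^{\poly(L)}(m+\sum_ic_i)$.
\end{proposition}

First round every $p_i$ and every $c_i+1$ down to a power of $1+L^{-2}$. This
does not increase $\OPT$. Since $\sum_ix_i\le L$, a schedule of rounded cost
$C$ has true cost at most $(1+L^{-2})C+1/L$. So we may work with the rounded
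instance.

The \emph{scale} of message $i$ is $\tau_i=\sqrt{(c_i+1)/p_i}\ge1$. Using the
rates of $S^*$ and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:scale}
\sum_ip_i\tau_i=\sum_i\frac{c_i+1}{\tau_i}
\le\sum_i\Bigl(\frac{p_i}{2x_i}+\frac{(c_i+1)x_i}2\Bigr)\le2L .
\end{equation}

\begin{lemma}[Partition]\label{lem:partition}
There is a power of two $K\le2^{4L^{24}}$ such that $R=\{i:\tau_i>K\}$
satisfies $K\,p(R)\le L^{-23}$.
\end{lemma}

\begin{proof}
We have $\sum_{j\ge0}2^jp(\{i:\tau_i>2^j\})\le2\sum_ip_i\tau_i\le4L$. So one of
the first $4L^{24}$ terms is at most $L^{-23}$.
\end{proof}

The messages of $R$ are \emph{rare} and those of $F=M\setminus R$ are
\emph{frequent}. Let $R_\ell$ be the set of rare messages of length $\ell$. A
\emph{placeholder} is a transmission that has a length but no message. Put
\[
H=L^{14}K,\qquad J=L^8,\qquad A_i=9L^6\tau_i,\qquad e_i=\lceil\tau_i/L^2\rceil .
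\]

\begin{definition}[Block]
Consider a set of placeholders of lengths at most $L$ and of transmissions of
frequent messages, all starting in $\{0,\dots,H-1\}$, with at most $W$ in
progress at any time. For $i\in F$ and an integer $0\le t<H$, let $s_i(t)$ be
the last start of $i$ in $[0,t]$, or $0$ if there is none. The \emph{rounded
age} of $i$ is $a_i(t)=t-e_i\lfloor s_i(t)/e_i\rfloor$, so that
\[
t-s_i(t)\le a_i(t)\le t-s_i(t)+\tau_i/L^2 .
\]
The set is a \emph{block} if $a_i(t)\le A_i$ for all $i$ and $t$. Its
\emph{profile} is $(n_1,\dots,n_L)$, where $n_\ell\le LH$ is the number of
placeholders of length $\ell$. Its \emph{value} $\val$ is the total cost of its
transmissions of frequent messages plus
$\sum_{i\in F}\sum_{t<H}p_i(a_i(t)+\frac12)$.
\end{definition}

\begin{lemma}[Best blocks]\label{lem:dp}
A block of minimum value for every attainable profile can be computed in time
$2^{\poly(L)}N^{O(1)}$.
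\end{lemma}

\begin{proof}
A frequent message has $K^{-2}\le p_i\le1$ and $1\le c_i+1\le K^2$. Hence
$|F|\le K^2$, and $F$ splits into $O(L(L^2\log 2K)^2)=\poly(L)$ groups of
identical messages. Build the block slot by slot. The state records
\begin{itemize}
\item the current time and the profile so far;
\item the remaining lengths of the at most $L$ transmissions in progress;
\item for each group and each possible rounded age, the number of messages of
the group that have this rounded age.
\end{itemize}
At a given time, the rounded ages in a group are congruent modulo $e_i$ and lie
in $[0,A_i]$, so only $O(L^8)$ values are possible. A state thus consists of
$\poly(L)$ integers of $\poly(L)$ bits each. A transition chooses at most $W$
starts, each specified by a group and a rounded age, or by the length of a
placeholder. Messages with the same group and rounded age are interchangeable.
So the state and the transition determine feasibility, the added value and the
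next state. It remains to compute shortest paths in an acyclic graph of size
$2^{\poly(L)}$.
\end{proof}

A list of $J'\le J$ blocks defines a \emph{frame} of length $h=J'(H+L)$: put
the blocks one after another, each followed by $L$ slots in which nothing
starts. Let $\nu_\ell$ be the number of placeholders of length $\ell$ in the
frame.

\begin{algorithm}[htb]
\caption{Scheduling frequent and rare messages}\label{alg:core}
\begin{enumerate}
\item Round the instance, choose $K$, and compute the blocks of
Lemma~\ref{lem:dp}.
\item For every nonempty list of at most $J$ of these blocks, repeat the
corresponding frame forever. For each $R_\ell\ne\emptyset$, apply
Lemma~\ref{lem:lanes} with $\Lambda=L$, $q=L^2$ and
$w_\ell=\ell\nu_\ell-3L^4$, discarding the list if $w_\ell\le0$. This gives at
most $\nu_\ell$ lanes. Put them in the placeholders of length $\ell$.
\item Output the cheapest schedule found.
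\end{enumerate}
\end{algorithm}

To show that some list is good, we first regularize $S^*$.

\begin{lemma}[Regularization]\label{lem:regular}
There is a periodic schedule $S'$ of cost at most $\OPT+O(1/L)$ in which every
gap of every $i\in F$ is at most $8L^6\tau_i$, and which has room for
additional placeholders of all the lengths $1,\dots,L$, each at rate at least
$1/(2L^5)$.
\end{lemma}

\begin{proof}
Apply the pausing lemma~\ref{lem:pause}(a) to $S^*$, with a single pause of
length $L^2$ and rate in $[L^{-5},2L^{-5}]$. The cost grows by $O(1/L)$, and
consecutive pauses begin at most $2L^5$ apart. Earlier transmissions end within
the first $L$ slots of a pause. Reserve the next $L$ slots for a \emph{backup}
transmission. The rest of the pause has room for one placeholder of each
length.

For $i\in F$, let $U_i$ be the power of two in $[2L\tau_i,4L\tau_i)$. By
\eqref{eq:scale}, $\sum_i1/U_i\le1$, so there are disjoint residue classes
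modulo the $U_i$, as in Lemma~\ref{lem:lanes}. Give $i$ the backups whose index
is in its class. Its gaps are then at most $2L^5U_i\le8L^6\tau_i$. The backups
increase no wait, and by \eqref{eq:scale} their cost per unit of time is at
most $2L^{-5}\sum_ic_i/U_i\le2L^{-5}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:core}]
There are $2^{\poly(L)}$ lists, and the cost of each candidate is computed from
its frame and its periods $T_i$. This gives the running time. The bound on the
period follows from item 4 of Lemma~\ref{lem:lanes}. It remains to bound the
cost.

\smallskip\noindent\emph{A good list.}
Let $z_\ell\le L$ be the total rate of $R_\ell$ in $S'$. Add the placeholders
of Lemma~\ref{lem:regular}, and turn all transmissions of rare messages into
placeholders too. Take the transmissions that start in a uniformly random
window of $H$ slots. Since $t-s_i(t)$ is at most the true age of $i$, they form
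a block. By \eqref{eq:scale},
\[
\E[\val]\le H\bigl(\COST(S',F)+2/L\bigr),\qquad
\E[n_\ell]\ge H\bigl(z_\ell+1/(2L^5)\bigr).
\]
By Carath\'eodory's theorem, the mean of $(\val,n_1,\dots,n_L)$ is a convex
combination of the vectors of at most $L+2$ blocks. For a block with
coefficient $\theta$, take $\lfloor\theta J\rfloor$ copies. Then replace each
block by the computed block with the same profile. The resulting list is tried
by the algorithm. It has $J-L-2\le J'\le J$ blocks, total value at most
$J\,\E[\val]$, and
\[
\nu_\ell\ge JHz_\ell+\frac{JH}{2L^5}-(L+2)LH\ge hz_\ell+3L^4 .
\]
The last step uses $hz_\ell\le JHz_\ell+JL^2$ and
$L^3H/2-2L^2H-L^{10}\ge3L^4$.

\smallskip\noindent\emph{Frequent messages.}
Every $i\in F$ starts in every block, within $A_i+1$ of each of its two ends. A
gap of $i$ that crosses from one block to the next therefore has length at most
$2A_i+2+L\le3A_i$. All other gaps, and all transmissions, are paid for by the
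values of the blocks. The crossing gaps cost at most
\[
\sum_{i\in F}p_i(3A_i)^2/2=O(L^{12}K)\sum_ip_i\tau_i=O(H/L)
\]
per block. So the frequent messages contribute at most
\[
\frac{J\,\E[\val]}{J'H}+O(1/L)\le\COST(S',F)+O(1/L).
\]

\smallskip\noindent\emph{Rare messages.}
We have $w_\ell\ge\ell hz_\ell$, so Lemma~\ref{lem:lb}(a) applies to $S'$ and
$R_\ell$. Moreover $h\le2L^{22}K$, so $h\,p(R)\le2/L$ by
Lemma~\ref{lem:partition}. By Lemma~\ref{lem:lanes}, the rare messages
contribute at most
\[
(1+L^{-2})\bigl(\COST(S',R)+h\,p(R)/2\bigr)+L\cdot L^{-2}
\le\COST(S',R)+O(1/L).
\]
The total is at most $\COST(S')+O(1/L)\le\OPT+O(1/L)$.
\end{proof}

\section{Remote and tiny messages on one channel}

In this section $W=1$ and the lengths are arbitrary. We reduce this case to
Proposition~\ref{pro:core}. Scales are now defined differently:
\[
d_i=c_i+\ell_i^2/2,\qquad \tau_i=\sqrt{2d_i/p_i},\qquad
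\beta=\sum_i\sqrt{p_i\ell_i},\qquad B_0=\sum_ip_i\tau_i+\beta^2\ge2 .
\]
The minimum of $p_i/(2x)+d_ix$ over $x>0$ is $p_i\tau_i$, attained at
$x=1/\tau_i$. Compute an integer $B\in[B_0,2B_0]$.

\begin{lemma}[Estimate]\label{lem:estimate}
Every periodic schedule $S$ satisfies $\sum_id_ix_i\le\COST(S)$. Moreover,
$B=\Theta(\OPT)$.
\end{lemma}

\begin{proof}
A client that arrives during a transmission waits at least until its end. Hence
$\ERT(S)\ge\sum_ix_i\ell_i^2/2$, which proves the first claim. It follows that
$\sum_ip_i\tau_i\le\sum_i(p_i/(2x_i)+d_ix_i)\le2\COST(S)$. By Cauchy--Schwarz,
$\beta^2\le(\sum_ip_i/x_i)(\sum_i\ell_ix_i)\le2\COST(S)$. So $B_0\le4\OPT$.

Conversely, insert all messages into the empty schedule by
Lemma~\ref{lem:pause}(b), with $1/x_i$ between one and two times
$\tau_i+\beta\sqrt{\ell_i/p_i}$. Then $\sum_ix_i\ell_i\le1$,
$\sum_ip_i/x_i\le2B_0$ and $\sum_id_ix_i\le B_0/2$. So $\OPT=O(B)$.
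\end{proof}

Call $i$ \emph{remote} if $d_i\ge B\ell_i/\epsilon$ and
$\tau_i\ge B/\epsilon^2$. Let $I$ be the set of remote messages and
$M'=M\setminus I$. Since $\sum_ip_i\tau_i\le B$, we have $p(I)\le\epsilon^2$.
We also have $\ell_i\sqrt{p_i}\le p_i\tau_i\le B$, and so
$\tau_i\ge\ell_i/\sqrt{p_i}\ge\ell_i^2/B$. Thus every message longer than
$2B/\epsilon$ is remote. Consequently
\begin{equation}\label{eq:nonremote}
\ell_i\le2B/\epsilon\quad\text{and}\quad
c_i\le B\ell_i/\epsilon+p_iB^2/\epsilon^4\qquad\text{for all }i\in M'.
\end{equation}

\begin{lemma}[Remote messages]\label{lem:remote}
From a periodic schedule of $M'$ of cost at most $\OPT(M')+O(\epsilon B)$, one
can construct a periodic schedule of $M$ of cost at most
$\OPT(M)+O(\epsilon B)$.
\end{lemma}

\begin{proof}
In $S^*$, remote messages occupy a fraction
$\rho^*\le(\epsilon/B)\sum_{a\in I}d_ax_a=O(\epsilon)$ of the time. Delete
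their transmissions and close up the holes. A gap of a message of $M'$ that
shrinks from $g$ to $g'$ satisfies $g^2\ge g'^2+\sum\ell_a^2$, where the sum is
over the transmissions deleted from it. Therefore
\begin{align*}
\OPT(M)&\ge(1-\rho^*)\OPT(M')+p(M')\sum_{a\in I}\frac{x_a\ell_a^2}2
+\sum_{a\in I}\Bigl(\frac{p_a}{2x_a}+c_ax_a\Bigr)\\
&\ge(1-\rho^*)\OPT(M')+(1-\epsilon^2)\sum_{a\in I}p_a\tau_a
\ \ge\ \OPT(M')+\sum_{a\in I}p_a\tau_a-O(\epsilon B).
\end{align*}
Now insert $I$ into the given schedule by Lemma~\ref{lem:pause}(b), with new
rates $x_a$ within a factor $1+\epsilon$ of $1/\tau_a$. Here
$\rho\le(\epsilon/B)\sum_{a\in I}d_ax_a=O(\epsilon)$, and
$\Lambda p(I)\le2\epsilon B$ with $\Lambda=2B/\epsilon$. The resulting cost is
at most $\OPT(M')+\sum_{a\in I}p_a\tau_a+O(\epsilon B)$.
\end{proof}

In the rest of this section, intermediate instances may have rational lengths
and start times. Dividing all times by $\sigma$ and all costs $c_i$ by
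$\sigma^2$ divides the objective by $\sigma$. So the lemmas stated for integer
times remain available, after a change of unit.

\begin{lemma}[Bundling]\label{lem:bundle}
Let $W=1$ and $\sum_ip_i\le1$. Suppose that some of the messages, all of length
at most $\Delta$, are partitioned into \emph{types}. The messages of type $j$
have $p_i=\pi_j\ell_i$ and $c_i=\gamma_j\ell_i$, and their total length is
$n_j\Delta$ for an integer $n_j$. Replace each type $j$ by $n_j$
\emph{bundles}, that is, messages of length $\Delta$, probability $\pi_j\Delta$
and cost $\gamma_j\Delta$. Then $\OPT$ increases by at most $2\Delta$.
\end{lemma}

\begin{proof}
Take a periodic schedule, and choose its period $P$ so that the time spent on
type $j$ in a period is a multiple of $n_j\Delta$, for every $j$. Give each
type a counter, with independent uniform initial values in $[0,\Delta)$. Each
transmission of type $j$ adds its length to the counter. If the counter thereby
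reaches or passes a new multiple of $\Delta$, replace the transmission by the
next bundle of type $j$ in round-robin order. Otherwise delete it. Suppose that
the transmissions of type $j$ starting in some interval have total length
$X_j$. Then the number $Y_j$ of bundles that replace them is
$\lfloor X_j/\Delta\rfloor$ or $\lceil X_j/\Delta\rceil$, with mean
$X_j/\Delta$. In particular, the broadcast cost is unchanged.

At first, keep all start times and ignore overlaps. Consider the interval
$(t-u,t]$. Exactly $(n_j-Y_j)^+$ bundles of type $j$ have age at least $u$ at
time $t$. Since $y\mapsto(n_j-y)^+$ is linear between consecutive integers,
their total probability has expectation $\pi_j(n_j\Delta-X_j)^+$. In the
original schedule, the messages of type $j$ with age at least $u$ have at least
this total probability. Integrating over $u$ and averaging over $t$, we see
that $\ERT$ has not increased in expectation.

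Now insert and remove time, so that each transmission occupies its new length
and idle intervals keep theirs. The period is still $P$. A gap of length $g$
becomes one of length $G=g+\sum_jD_j$, where $D_j=\Delta Y_j-X_j$ refers to
that gap. For a fixed interval, the $D_j$ are independent and have mean zero,
with $|D_j|\le\Delta$ and $\operatorname{Var}D_j\le\Delta X_j$. Also
$\sum_jX_j\le g$. For a message that belongs to no type, this gives
$\E[G^2]\le g^2+\Delta g$. For a bundle of type $j$, condition on counter $j$,
which determines its gaps. Then $\E[G^2]\le(g+\Delta)^2+\Delta g$, and there
are at most $P/\Delta$ gaps per period. In both cases the mean wait grows by at
most $2\Delta$ in expectation. Some choice of the counters does as well as the
expectation.
\end{proof}

\begin{proposition}\label{pro:short}
A periodic schedule of $M'$ of cost at most $\OPT(M')+O(\epsilon B)$ can be
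constructed in time $2^{\poly(1/\epsilon)}N^{O(1)}$.
\end{proposition}

\begin{proof}
Let $L=\epsilon^{-12}$. If $B<\epsilon^{-10}$, then Proposition~\ref{pro:core}
applies directly, by \eqref{eq:nonremote} and Lemma~\ref{lem:estimate}.
Otherwise put $\Delta=\epsilon^8B$ and $\sigma=\lfloor\epsilon^2\Delta\rfloor\ge1$.
We modify the instance in four steps, each of which increases $\OPT$ by at most
$O(\epsilon B)$.

\smallskip\noindent\emph{Step 1: bounding the ratios.}
Add $\epsilon^2Bp_i$ to each length $\ell_i$. To adapt a schedule, cut time
into cells of length $\epsilon B$, and keep only the first start of each
message in each cell. This increases ages by at most $\epsilon B$. Then
lengthen the transmissions, pushing later ones back. An interval of length $g$
contains at most $g/(\epsilon B)+2$ starts of each message, so it grows to at
most $(1+\epsilon)g+2\epsilon^2B$. By Lemma~\ref{lem:distort}, the cost grows
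by $O(\epsilon B)$.

Next add $\epsilon B\ell_i$ to each $c_i$, using the new lengths. This adds at
most $\epsilon B$ to the cost of any schedule. By \eqref{eq:nonremote}, we now
have
\[
\ell_i\le\frac{3B}\epsilon,\qquad
\frac{p_i}{\ell_i}\le\frac1{\epsilon^2B},\qquad
\epsilon B\le\frac{c_i}{\ell_i}\le\Gamma:=\frac{3B}{\epsilon^6}.
\]

\smallskip\noindent\emph{Step 2: types.}
Call $i$ \emph{tiny} if $\ell_i\le\epsilon\Delta$. For tiny $i$, round $p_i$
and $c_i$ down so that $p_i/\ell_i$ and $c_i/\ell_i$ are powers of
$1+\epsilon$. The pair $(\pi,\gamma)$ of these ratios is the type of $i$. There
are $O(\epsilon^{-2})$ values of $\gamma$. Summing geometric series in $\pi$
gives
\[
\sum_j\sqrt{\pi_j}=O(\epsilon^{-4}B^{-1/2}),\qquad
\sum_j\pi_j=O(\epsilon^{-5}/B).
\]
Where necessary, add to type $j$ one dummy message, with the same ratios and
with length less than $\Delta$, so that the total length of the type is a
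multiple $n_j\Delta$ of $\Delta$. The dummies have total probability
$O(\epsilon^3)$. If the total probability now exceeds $1$, we divide all
probabilities and costs by it whenever we apply a lemma; this only scales the
objective.

Insert the dummies by Lemma~\ref{lem:pause}(b), with rates $x_j$ within a
factor $2$ of $\sqrt{\pi_j/\Gamma}$. Each dummy has $d_j\le2\Gamma\Delta$. In
the notation of that lemma,
\[
\sum_j\Bigl(\frac{p_j}{2x_j}+d_jx_j\Bigr)
=O\Bigl(\Delta\sqrt\Gamma\sum_j\sqrt{\pi_j}\Bigr)=O(\epsilon B),\qquad
\rho=O(\epsilon^7),\qquad \Lambda p(I)=O(\epsilon^2B).
\]
So $\OPT$ grows by $O(\epsilon B)$.

\smallskip\noindent\emph{Step 3: bundles.}
Apply Lemma~\ref{lem:bundle}. There are now at most $m$ messages, and their
lengths lie in $[\epsilon\Delta,3B/\epsilon]$.

\smallskip\noindent\emph{Step 4: integer times.}
Replace each length $\ell$ by $(1+\epsilon)\ell$ rounded up to a multiple of
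$\sigma$, which is at most $(1+2\epsilon)\ell$. Allow starts only at multiples
of $\sigma$. To adapt a schedule, stretch it by the factor $1+2\epsilon$, and
round its starts up to multiples of $\sigma$. The rounding creates no overlap
and adds at most $\sigma$ to each wait.

\smallskip
In units of $\sigma$, the lengths and the optimum are now $O(\epsilon^{-11})$,
hence at most $L$. Proposition~\ref{pro:core} gives a schedule whose cost, in
the original units, is at most $\OPT(M')+O(\epsilon B)$.

It remains to unpack the bundles. Lay the tiny messages of type $j$ end to end
in $[0,n_j\Delta)$, using the lengths from Step 1. Assign each to the segment
of length $\Delta$ that contains its left end, and identify the segments with
the bundles. The messages of a bundle have total length at most
$(1+\epsilon)\Delta$, so they fit in it. Their total probability and total
cost, before the rounding of Step 2, are at most $(1+\epsilon)^2$ times those
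of the bundle. Transmit them consecutively and in a fixed order, with their
original lengths, whenever the bundle is scheduled. They start at integer times
and have the same gaps as the bundle. So the cost grows by a factor of at most
$(1+\epsilon)^2$.
\end{proof}

\section{Approximation schemes for Data Broadcast}

\subsection{Upper bounds}

\begin{theorem}[Any channels and costs]\label{thm:main}
Given $\epsilon\in(0,1)$ and an instance with lengths at most $\Lambda$, a
deterministic algorithm constructs in time
$2^{\poly(\Lambda/\epsilon)}N^{O(1)}$ a periodic schedule $S$ with
\[
\COST(S)\le(1+\epsilon)\OPT ,
\]
and computes its cost. The period is at most
$2^{\poly(\Lambda/\epsilon)}(m+\sum_ic_i)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pro:large}. If it returns a schedule, the bound on the
period follows from item 4 of Lemma~\ref{lem:lanes}. Otherwise apply
Proposition~\ref{pro:core} with $L=6\Lambda^2/\epsilon^3$. Its additive error
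is $O(\epsilon)\OPT$, because $\OPT\ge1/2$.
\end{proof}

\begin{remark}
With polynomially bounded costs, a whole period can therefore be written out.
In general the period must grow linearly with the costs. For two unit messages
with $c_1=0$, $c_2=C$ and $p_2=1/C$, we have $\OPT=O(1)$, while a schedule of
period $P$ costs at least $C/P$.
\end{remark}

\begin{theorem}[Any lengths and costs]\label{thm:lengths}
Given $\epsilon\in(0,1)$ and an instance with $W=1$, a deterministic algorithm
constructs in time $2^{\poly(1/\epsilon)}N^{O(1)}$ a periodic schedule $S$ with
$\COST(S)\le(1+\epsilon)\OPT$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{pro:short} with Lemmas~\ref{lem:remote}
and~\ref{lem:estimate}. The description consists of the frame, the lanes, the
bundles and the rates of the remote messages. The period of the schedule of
$M'$ has $\poly(N,1/\epsilon)$ bits, so these rates can be chosen in polynomial
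time, as explained before Lemma~\ref{lem:pause}.
\end{proof}

\begin{remark}
Counting the download time as part of the response time adds the constant
$\sum_ip_i\ell_i$ to the objective, which preserves both guarantees.
Theorem~\ref{thm:lengths} also covers the real start times of \cite{KS}. In
that model $\OPT\ge\sum_ip_i\ell_i/2\ge1/2$, and rounding all starts up to
multiples of $\epsilon$ costs at most $\epsilon$.
\end{remark}

\subsection{Lower bound}

We use the following theorem of Kobayashi, Lin and Swernofsky \cite{KLS}.
\emph{Given positive integers $a_1,\dots,a_m$ in unary with $\sum_i1/a_i=1$, it
is NP-complete to decide whether there are pairwise disjoint residue classes
$r_i \bmod a_i$.} The link between such exact periods and the hardness of
broadcast problems goes back to \cite{BBNS}. What we need in addition is an
inverse polynomial gap.

\begin{theorem}\label{thm:hard}
Let $W=1$, and let all lengths be $1$ and all costs $0$. Unless
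$\mathrm{P}=\mathrm{NP}$, no algorithm approximates $\OPT$ within a factor
$1+\epsilon$ in time $\poly(N,1/\epsilon)$. Under the Exponential Time
Hypothesis, there is a $\delta>0$ such that none does so in time
$2^{(1/\epsilon)^\delta}N^{O(1)}$.
\end{theorem}

\begin{proof}
Put $A=\max_ia_i$, $Z=\sum_ia_i^{-2}$ and $p_i=1/(Za_i^2)$. A schedule $S$ of
period $P$ has at most $P$ gaps per period in all. Since
$g^2/(2a^2)=(g-a)^2/(2a^2)+g/a-1/2$,
\[
Z\cdot\COST(S)\ge\frac12+\frac1{2A^2P}\sum_i\sum_{\text{gaps of }i}(g-a_i)^2 .
\]
If disjoint classes exist, they form a schedule with $Z\cdot\COST=1/2$.

Suppose that they do not. Regard gaps as closed intervals, and call a gap of
$i$ \emph{irregular} if $g\ne a_i$. Every window of $A^2$ consecutive slots
meets an irregular gap. Otherwise each message $i$ would occupy, within the
window, exactly one class modulo $a_i$. Two classes that intersect do so in
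every such window, so these classes would be disjoint. An irregular gap meets
at most $g+A^2\le3A^2(g-a_i)^2$ windows. The double sum is therefore at least
$P/(3A^2)$, and
\[
Z\cdot\OPT\ge\tfrac12\bigl(1+1/(3A^4)\bigr).
\]
An approximation with $\epsilon=1/(4A^4)$ distinguishes the two cases, and $A$
is given in unary. This proves the first claim. Composing with a reduction from
3-SAT, a formula with $n$ variables yields an instance with
$N,1/\epsilon\le n^{O(1)}$. For small enough $\delta$, the second running time
would be $2^{o(n)}$.
\end{proof}

\section{Technical lemmas}

The first lemma extends the stretching lemma of \cite{KSY} to many simultaneous
streams of pauses. The Chinese remainder theorem makes them independent without
any randomness.

Let $S$ have period $P$, and let $I$ be a finite set of \emph{pauses}. Pause
$a$ has an integer length $\ell_a$ and a rate $x_a\in(0,1]$ that is a multiple
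of $1/Q_a$, where $P$ and the integers $Q_a$ are pairwise coprime. Any desired
rates can be approximated in this way within a factor $1+\epsilon$, in
polynomial time: take the $Q_a$ to be large enough powers of the first $|I|$
primes that do not divide $P$. Pause $a$ is \emph{due} at the integer $t$ if
$\lfloor tx_a\rfloor>\lfloor(t-1)x_a\rfloor$. Put $\rho=\sum_ax_a\ell_a$ and
$V=\sum_ax_a\ell_a^2$.

\begin{lemma}[Pausing]\label{lem:pause}
Let $S$ schedule messages of total probability $p_0$. Obtain $S'$ by moving
each start $t$ to $t+\sum_a\ell_a\lfloor tx_a\rfloor$.

\textup{(a)} $S'$ is a periodic schedule, $\BC(S')\le\BC(S)$, and
$\ERT(S')\le(1+\rho)\ERT(S)+p_0V/2$.

\textup{(b)} Suppose that $W=1$, that the lengths in $S$ are at most
$\Lambda\ge1$, and that the elements of $I$ are new messages with
$p_0+p(I)\le1$. Put $d_a=c_a+\ell_a^2/2$. The new messages can be added to
$S'$, giving a periodic schedule of cost at most
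\[
(1+\rho)\Bigl(\COST(S)+\sum_{a\in I}\Bigl(\frac{p_a}{2x_a}+d_ax_a\Bigr)
+\Lambda\,p(I)\Bigr).
\]
\end{lemma}

\begin{proof}
(a) Distances between starts do not decrease, so $S'$ is a schedule. An
interval of length $P\prod_aQ_a$ in $S$ becomes a period of $S'$, and is
lengthened by the factor $1+\rho$. Take a gap $[s,s+g]$ of $S$, translated by a
uniformly random multiple of $P$ within this interval. The residues of $s$
modulo the $Q_a$ are independent and uniform. So the numbers
$Y_a=\lfloor(s+g)x_a\rfloor-\lfloor sx_a\rfloor$ are independent. Each is
$\lfloor gx_a\rfloor$ or $\lceil gx_a\rceil$ and has mean $gx_a$, hence
variance at most $gx_a$. The new gap $G=g+\sum_a\ell_aY_a$ satisfies
$\E[G^2]\le(1+\rho)^2g^2+gV$. Now sum over the gaps and divide by the new
period.

(b) At first, interrupt $S$ at every time at which some messages of $I$ are
due, and transmit them in a fixed order. The starts of the old messages are
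then those of $S'$. Two consecutive due times of $a$ are at a distance
$g<1/x_a+1$, and give a gap $G=g+\ell_a+\sum_{b\ne a}\ell_bY_b$. Over
translations by multiples of $PQ_a$, the $Y_b$ are distributed as in (a). Hence
\[
\E[G]=(1+\rho-x_a\ell_a)g+\ell_a\le(1+\rho)(1/x_a+1),\qquad
\operatorname{Var}G\le gV\le V\,\E[G].
\]
The mean wait for $a$ is $\sum\E[G^2]/(2\sum\E[G])$, which is at most
$(1+\rho)(1/x_a+1)/2+V/2$.

Now postpone each interruption to the end of the transmission that it splits,
keeping the order of the inserted messages. No old start moves, and each new
start is delayed by at most $\Lambda-1$. So each wait for a new message grows
by at most $\Lambda-1$. The rate of $a$ is at most $x_a$, and the terms $V/2$
contribute at most $\sum_ax_a\ell_a^2/2$ in all. Adding the bounds gives the
claim.
\end{proof}

\begin{lemma}[Distortion]\label{lem:distort}
If each gap $g$ of a message becomes a gap $G\in[g,(1+\alpha)g+b]$, then its
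mean wait $\omega$ becomes at most $(1+\alpha)^2\omega+(2+\alpha)b/2$.
\end{lemma}

\begin{proof}
We have
\[
\sum G^2\le(1+\alpha)\sum gG+b\sum G
\le(1+\alpha)^2\sum g^2+(1+\alpha)b\sum g+b\sum G .
\]
Divide by $2\sum G$, which is at least $2\sum g$.
\end{proof}

\begin{lemma}[Periodic schedules suffice]\label{lem:periodic}
If some schedule has finite cost $C$, then there are periodic schedules of cost
at most $C+o(1)$.
\end{lemma}

\begin{proof}
Fix the instance and take a prefix of length $n\to\infty$, in which clients
wait at most until the end of the prefix. Its total cost is at most
$(C+o(1))n$. So all its gaps, including the truncated first and last ones, have
length $O(\sqrt n)$. Let its transmissions finish, append one transmission of
every message, and repeat. Only $O(1)$ gaps are lengthened, each by $O(1)$, so
the total cost of a period exceeds that of the prefix by $O(\sqrt n)$.
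\end{proof}

\end{document}
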